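\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\sgn}{\operatorname{sgn}}
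\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{The irreducibility of universal Harish-Chandra supermodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the universal Harish-Chandra supermodule
$\cU(\fg)\otimes_{\cU(\fq)}F$ is irreducible. Here $\fg$ is a basic Lie
superalgebra, $\fq$ is any parabolic subalgebra, whose Levi factor $\fk$
need not be even, and $F$ is any finite dimensional irreducible
$\fk$-module, typical or not. For the general linear and orthosymplectic
series the answer is a closed rule on the coordinates of the highest weight.
For the exceptional superalgebras it is an explicit finite identity.
\end{abstract}

\maketitle

\section{Introduction}

In 1955 Harish-Chandra \cite{HC} proved that the universal highest weight
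module attached to a hermitian symmetric space is irreducible when its
highest weight is sufficiently negative. In 1977 Jantzen \cite{Ja} found the
exact condition, for all parabolic subalgebras of a semisimple Lie algebra
(see also \cite{XZ}). The purpose of this paper is to find the exact
condition for all parabolic subalgebras of a basic Lie superalgebra.

\medskip
Carmeli, Fioresi and Varadarajan \cite[Theorem 1.1]{CFV} extended
Harish-Chandra's result to supermodules. They take $\fq=\fk\oplus\fp^+$ with
$\fk$ even, and prove that the universal supermodule of highest weight
$\lambda$ is irreducible if $(\lambda+\rho)(H_\ga)\le0$ for all positive
non-compact roots $\ga$, with strict inequality for the isotropic ones.
Necessary and sufficient conditions were later given by Oshima and Yamazaki
\cite{OY}, as an identity of characters, and by Jiang \cite{Ji}, as a
numerical identity. Both papers require $\fk$ to be even, and the extension
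of the underlying determinant formula to other Levi factors is posed as a
problem in \cite[Section 2]{OY}. Such Levi factors occur naturally, as
isotropy algebras of hermitian symmetric superspaces \cite{Se}. For
one-dimensional inducing modules a determinant formula is due to Gorelik and
Kac \cite{GK}.

\medskip
Let $\fg$ be $\fgl(M|N)$, $\osp(M|2N)$, $D(2,1;\zeta)$, $F(4)$ or $G(3)$. Let
$\fq=\fk\oplus\fp^+$ be any parabolic subalgebra and $F$ a finite dimensional
irreducible $\fk$-module of highest weight $\lambda$. Put
$$
U(F)=\cU(\fg)\otimes_{\cU(\fq)}F,\qquad \nu=\lambda+\rho .
$$
We write $[F]$ for the Weyl numerator of the supercharacter of $F$, and $J$
for the operator (\ref{J}), which depends only on the roots of $\fp^+$. Our
results valid outside the classical series are Theorems \ref{sum} and
\ref{exc} and Corollary \ref{typ}. In summary:

\begin{theorem}\label{intro1}
\begin{enumerate}
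\item $U(F)$ is irreducible if and only if $J[F]=0$.
\item If $F$ is typical, $U(F)$ is irreducible if and only if $\nu$ is
orthogonal to no isotropic root and the finite sum (\ref{jsum}) vanishes.
\item If $F$ is atypical and $\fg$ is exceptional, $U(F)$ is irreducible if
and only if the finite identity of Theorem \ref{exc} holds.
\end{enumerate}
\end{theorem}

Part (1) follows rather formally from Kac's determinant formula, and for even
$\fk$ part (2) is contained in \cite{OY,Ji}. The difficulty lies with
atypical $F$. Then $[F]$ is in general an infinite series whose coefficients
are values of Kazhdan--Lusztig polynomials, and infinitely many terms of
$J[F]$ may cancel. Our main result, Theorem \ref{main}, shows that in the
classical series the outcome can still be read off from the highest weight.

\begin{theorem}\label{intro2}
Let $\fg=\fgl(M|N)$ or $\osp(M|2N)$. Let $F_1,\dots,F_r$ be the factors of $F$
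on the general linear blocks of $\fk$, and $\cE_1,\dots,\cE_r$ the sets of
pairs of numbers attached to their highest weights in Definition \ref{defgl}.
\begin{enumerate}
\item For $\fg=\fgl(M|N)$, $U(F)$ is reducible if and only if
$(a,b)\in\cE_s$ and $(b,a)\in\cE_t$ for some $s<t$ and some $a,b$ with
$b-a\in\Z_{>0}$.
\item For $\fg=\osp(M|2N)$, $U(F)$ is irreducible if and only if the five
conditions {\rm(I1)--(I5)} of Theorem \ref{main}, which are of the same kind,
hold.
\end{enumerate}
\end{theorem}

The proof writes $J$ as a quadratic expression in the matrix units of
$\fgl_\infty$, whose terms cannot cancel one another. The action of
$\fgl_\infty$ on characters is Brundan's \cite{Br}, the symmetric subalgebra
used in the orthosymplectic case comes from \cite{BW,ES}, and our crosses are
those of the weight diagrams of \cite{GS}. In the exceptional case the answer
has the form of Jantzen's original criterion, and we do not convert it into a
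list of inequalities. We treat only the infinitesimal theory.

\section{The infinitesimal theory}

\subsection{Summary of notation}\label{notation}

Let $\fh$ be a Cartan subalgebra of $\fg$, with root system $\Delta$ and
invariant form $(\,,\,)$. A parabolic subalgebra is given by an element
$z\in\fh$ on which all roots are integers: $\fk$ is the centralizer of $z$,
and $\fp^\pm$ is the sum of the $\fg_\al$ with $\pm\al(z)>0$. We call the
roots of $\fk$ \emph{compact} and the others \emph{non-compact}. We use
positive systems $P=P_k\cup P_n$, where $P_n$ is the set of roots of $\fp^+$
and $P_k$ is any positive system of $\fk$. An admissible system in the sense
of \cite{CFV} is of this form: let $z$ be $0$ on the compact simple roots and
$1$ on the others. The series $\fsl(M|N)$, $M\ne N$, is covered because
$\fgl(M|N)=\fsl(M|N)\oplus\C$.

We say that $F$ is \emph{typical} if $\nu$ is orthogonal to no compact
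isotropic root. Put
$$
R_k=\prod_{\al\in P_k\text{ even}}(1-e^{-\al})
\prod_{\al\in P_k\text{ odd}}(1-e^{-\al})^{-1},
$$
and define $R_n$ in the same way from $P_n$. The Weyl group $W_k$ of $\fk_0$
multiplies the rational function $e^\rho R_k$ by a character $\sgn$. We put
$\cA=\sum_{w\in W_k}\sgn(w)\,w$. Rational functions are always expanded in
powers of the $e^{-\al}$, $\al\in P$. The \emph{numerator} of $F$ is
$$
[F]=e^\rho R_k\sch F=\pm e^\nu+\text{lower terms}.
$$
For typical $F$, Kac's formula \cite{K1} reads $[F]=\pm\cA(e^\nu)$.

Let $\overline P_n$ be the set of non-isotropic $\be\in P_n$ with
$\be/2\notin\Delta$. A weight $\mu$ is \emph{$\be$-integral} if
$\langle\mu,\be^\vee\rangle=2(\mu,\be)/(\be,\be)$ is an integer, which we
require to be odd when $\be$ is odd. Let $\Psi(\mu)$ be the set of
$\be\in\overline P_n$ such that $\mu$ is $\be$-integral and
$\langle\mu,\be^\vee\rangle>0$. Define
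\begin{equation}\label{J}
Je^\mu=\sum_{\be\in\Psi(\mu)}(-1)^{|\be|}e^{s_\be\mu}
-\sum_{\substack{\ga\in P_n\text{ isotropic}\\ (\mu,\ga)=0}}\
\sum_{j\ge1}e^{\mu-j\ga},
\end{equation}
where $|\be|$ is the parity, and extend $J$ termwise to series. It does not
depend on $P_k$, and it commutes with $W_k$.

\subsection{The sum formula}

\begin{theorem}\label{sum}
There are submodules $U^1\supset U^2\supset\cdots$ of $U(F)$, independent of
$P_k$, such that $U^1$ is the largest proper submodule and
$$
e^\rho R_kR_n\sum_{i\ge1}\sch U^i=J[F].
$$
In particular, $U(F)$ is irreducible if and only if $J[F]=0$.
\end{theorem}

We use Kac's determinant formula (\cite{K2}, \cite[Theorem 10.2.1]{Mu}). Let
$\mathbf p(\eta)=\dim\cU(\fn^-)_{-\eta}$. On the Verma module of highest
weight $\mu-\rho$, the Shapovalov determinant at the weight $\mu-\rho-\eta$
is, up to a nonzero constant,
\begin{equation}\label{kac}
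\prod_{\be}\prod_{j}\big(\langle\mu,\be^\vee\rangle-j\big)^{\mathbf p(\eta-j\be)}
\prod_\ga(\mu,\ga)^{\sum_{j\ge1}(-1)^{j-1}\mathbf p(\eta-j\ga)} .
\end{equation}
Here $\be$ runs over the positive non-isotropic roots with
$\be/2\notin\Delta$, and $\ga$ over the positive isotropic roots. In the
first product $j\ge1$, and $j$ is odd if $\be$ is odd. The same formula holds
for $\fk$.

\begin{proof}
We follow Jantzen's deformation method. Let $\chi$ be the character of $\fq$
with $(\chi,\al)=\al(z)$. For a subquotient $V$ of a Verma module of $\fk$,
identify $U(V\otimes\C_{t\chi})$ with $\cU(\fp^-)\otimes V$, and let $\pi$ be
the projection onto $1\otimes V$. Define
$$
S_V(t):\cU(\fp^-)\otimes V\longrightarrow\cU(\fp^+)^\vee\otimes V,\qquad
S_V(t)(u)(x)=\pi(xu),
$$
where $\vee$ denotes the graded dual. On the space of weight $\xi$ (computed
at $t=0$) this is a square matrix of polynomials in $t$. Let $d_\xi(V)$ be its
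determinant, defined up to a nonzero constant. Since $S_V(t)$ is functorial
in $V$, $d_\xi$ is multiplicative in exact sequences.

Let $V$ be the Verma module of highest weight $\mu-\rho$, so that $U(V)$ is a
Verma module of $\fg$. As $\cU(\fn^+)=\cU(\fn^+\cap\fk)\,\cU(\fp^+)$, the
Shapovalov map of $U(V)$ is $S_V$ followed by $1\otimes S'$, where $S'$ is
the Shapovalov map of $V$. By (\ref{kac}) for $\fk$, the determinant of
$1\otimes S'$ is the product of those factors of (\ref{kac}) for $\fg$ which
belong to compact roots. These are identities of polynomials in $\mu$. Hence
$d_\xi(V)$ is the product of the non-compact factors, evaluated at
$\mu+t\chi$, and each of them has degree one in $t$. In particular $d_\xi$ is
nonzero for all subquotients of Verma modules.

Put $\Sigma(V)=\sum_\xi\pm\operatorname{ord}_{t=0}d_\xi(V)\,e^\xi$, the sign
being the parity of the weight space. Then $\Sigma$ is additive, and we have
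just shown that
\begin{equation}\label{add}
e^\rho R_kR_n\,\Sigma(V)=J(e^\rho R_k\sch V)
\end{equation}
for Verma modules $V$. The multiplicities of irreducible modules in Verma
modules form a unitriangular matrix, and each coefficient of (\ref{add})
involves only finitely many highest weights below a given one. So (\ref{add})
holds for $V=F$.

Let $U^i$ be the set of values at $t=0$ of the polynomials $u(t)$ such that
$\pi(xu(t))$ is divisible by $t^i$ for all $x\in\cU(\fp^+)$, or equivalently
for all $x\in\cU(\fg)$. These are submodules, and the Smith normal form gives
$\Sigma(F)=\sum_{i\ge1}\sch U^i$. Every proper submodule is graded by $z$ and
meets $F$ trivially, so it lies in $\ker\pi$ and hence in $U^1$. Finally each
weight space has a single parity, so $\Sigma(F)=0$ if and only if $U^1=0$.
\end{proof}

\begin{corollary}\label{virt}
Each $z$-homogeneous component of $J[F]/(e^\rho R_k)$ is the supercharacter of
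a virtual finite dimensional $\fk$-module, independent of $P_k$.
\end{corollary}

\begin{proof}
The series equals $R_n\sum_i\sch U^i$, and
$R_n=\sum_j(-1)^j\sch\Lambda^j\fp^-$.
\end{proof}

\begin{corollary}\label{typ}
Let $F$ be typical. Then $U(F)$ is irreducible if and only if
$(\nu,\ga)\neq0$ for all isotropic roots $\ga$ and
\begin{equation}\label{jsum}
\sum_{\be\in\Psi(\nu)}(-1)^{|\be|}\cA(e^{s_\be\nu})=0 .
\end{equation}
\end{corollary}

\begin{proof}
If $\nu$ is orthogonal to no isotropic root, the sum is $\pm J[F]$. Suppose
$(\nu,\ga)=0$ with $\ga\in P_n$ isotropic. Up to finitely many terms, $J[F]$
is a sum of finitely many rays $\mp\sum_{j\ge1} e^{w\nu-j\ga'}$. A ray with
$\ga'\ne\ga$ meets $\nu+\Z\ga$ at most once. A ray with $\ga'=\ga$ meets it
only if $w\nu=\nu$, as one sees by evaluating at $z$. So $e^{\nu-j\ga}$ occurs
in $J[F]$ for large $j$.
\end{proof}

Under the hypotheses of \cite[Theorem 1.1(3)]{CFV}, $\nu$ is orthogonal to no
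isotropic root and $\Psi(\nu)$ is empty, so we recover that result.

\section{The classical series}

\subsection{The criterion}

Let $\fg=\fgl(M|N)$ or $\osp(M|2N)$. Take the usual orthogonal basis
$e_1,\dots,e_d$ of $\fh^*$, where $(e_i,e_i)=1$ if $e_i$ is of type $\ep$ and
$(e_i,e_i)=-1$ if it is of type $\de$. The \emph{coordinates} of a weight
$\mu$ are the numbers $(\mu,e_i)$. The positive roots are the $e_i-e_j$ with
$i<j$ and, for $\osp$, those among $e_i+e_j$, $e_i$, $2e_i$ which are roots.

Up to an automorphism, the $e_i(z)$ are weakly decreasing, and nonnegative in
the case of $\osp$. Their level sets divide the indices into blocks, and
$$
\fk=\fgl(M_1|N_1)\oplus\dots\oplus\fgl(M_r|N_r)\oplus\osp(M_0|2N_0),\qquad
F=F_1\otimes\dots\otimes F_r\otimes F_0 .
$$
The block $0$ is present only for $\osp$, and may be empty. We are free to
reorder each block, and we shall use the \emph{$\ep$-first} and the
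\emph{$\de$-first} ordering. The weight $\nu=\lambda+\rho$, where $\rho$ is
always that of $\fg$, depends on the ordering; the orderings are related by
odd reflections. We write $a\prec b$ if $b-a\in\Z_{>0}$.

\begin{definition}\label{defgl}
Let $s\ge1$. Let $X$ and $Y$ be the sets of $\ep$- and $\de$-coordinates of
$\nu$ in block $s$, for the $\ep$-first ordering, and put
$n_a=1_X(a)-1_Y(a)$. The elements of $X\cap Y$ are the \emph{crosses}. They
exist exactly when $F_s$ is atypical, and then all coordinates of the block
are congruent modulo $\Z$. In that case let $p$ be the largest cross, and let
$q$ be the smallest cross for the $\de$-first ordering.

A \emph{move} of $F_s$ is a pair $(a,b)$ with $a-b\in\Z\setminus\{0\}$, of one
of two kinds:
\begin{itemize}
\item \emph{strict}: $n_a<n_b$;
\item \emph{neutral}: $F_s$ is atypical, $n_a=n_b=0$, $\min(a,b)\preceq p$ and
$\max(a,b)\succeq q$.
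\end{itemize}
We denote by $\cE_s$ the set of moves of $F_s$.
\end{definition}

For $\osp(M|2N)$ let $\kappa\in\{0,1\}$ be the parity of $M$, and let
$C=\kappa/2+\Z$. The $\de$-coordinates of block $0$ lie in $C$, and so do its
$\ep$-coordinates if $F_0$ is atypical.

\begin{definition}\label{defosp}
Let $\nu_0$ be the part of $\nu$ in block $0$, for the $\de$-first ordering.
Let $m_a$ be the number of its $\ep$-coordinates lying in $\{a,-a\}$, minus
the number of its $\de$-coordinates lying in $\{a,-a\}$. If $F_0$ is
atypical, put
$$
p_0=\max\big(\{-\kappa/2\}\cup
\{-y\mid y\text{ is a $\de$-coordinate of $\nu_0$ and }m_y=0\}\big).
$$
The set $\cE_0$ of moves of $F_0$ is defined as above, with $m,p_0,-p_0$ in
place of $n,p,q$, except that we discard the pairs $(a,-a)$, the pairs $(a,0)$
if $m_0=0$, and the pairs $(0,b)$ if $M$ is odd.
\end{definition}

\begin{theorem}\label{main}
For $\fg=\fgl(M|N)$, $U(F)$ is irreducible if and only if {\rm(I1)} holds for
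all $1\le s<t\le r$. For $\fg=\osp(M|2N)$, it is irreducible if and only if
{\rm(I1)} and {\rm(I2)} hold for all $1\le s<t\le r$, and {\rm(I3)--(I5)} hold
for all $1\le s\le r$.
\begin{enumerate}
\item[(I1)] There are no $a\prec b$ with $(a,b)\in\cE_s$ and $(b,a)\in\cE_t$.
\item[(I2)] There are no $a\prec b$ with $(a,b)\in\cE_s$ and
$(-b,-a)\in\cE_t$.
\item[(I3)] There are no $a\prec b$ with $(a,b)\in\cE_s$ and $(b,a)\in\cE_0$.
\item[(I4)] If $a\prec b$, $ab(a+b)\ne0$ and $(a,b),(-b,-a)\in\cE_s$, then
both moves are neutral and $F_s$ has exactly one cross.
\item[(I5)] If $2b\in\Z_{>0}$ and $(-b,b)\in\cE_s$, then one of the following
holds:
\begin{itemize}
\item $M+m_b$ is even and $(-b,0)\notin\cE_s$;
\item $M+m_b$ is odd, $b\in\Z$, $(0,b)\notin\cE_s$ and, in case $m_b=1$, zero
is an $\ep$-coordinate of $\nu_0$.
\end{itemize}
\end{enumerate}
\end{theorem}

This is a finite test, since all the distant numbers on one side of a class
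modulo $\Z$ behave alike. Below, \emph{large} means having sufficiently large
real part, within the class under consideration. We prepare the proof with
several lemmas.

\subsection{The operator $J$}

We identify $e^\mu$ with the tensor whose $i$-th slot is $v_x$ if $e_i$ is of
type $\ep$ and $v_x^*$ if it is of type $\de$, where $x=(\mu,e_i)$. Then
$[F]=[F_1]\otimes\dots\otimes[F_r]\otimes[F_0]$. For $a,b\in\C$ put
$$
E_{ab}v_c=\de_{bc}v_a,\qquad E_{ab}v_c^*=-\de_{ac}v_b^*,\qquad
B_{ab}=E_{ab}+E_{-a,-b}=B_{-a,-b}.
$$
These operators act by the Leibniz rule on arbitrary series of tensors, and
the $E_{ab}$ satisfy the commutation relations of matrix units. We write
$E^{(i)}_{ab}$ for the action on slot $i$ and $E^s_{ab}$ for the action on
block $s$. Put $Q_b=E_{0b}E_{-b,0}$ if $b\in\Z_{>0}$, and $Q_b=0$ otherwise.

\begin{lemma}\label{Jform}
For $\fgl(M|N)$ we have
$J=\sum_{s<t}\sum_{a\prec b}E^s_{ab}E^t_{ba}$. For $\osp(M|2N)$ we have
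\begin{align*}
J={}&\sum_{1\le s<t}\ \sum_{a\prec b}E^s_{ab}(E^t_{ba}+E^t_{-b,-a})
+\sum_{s\ge1}\sum_{a\prec b}E^s_{ab}B^0_{ba}\\
&+\sum_{s\ge1}\Big(\frac12\sum_{a\prec b,\ ab\ne0}E^s_{ab}E^s_{-b,-a}
+\sum_{2b\in\Z_{>0}}(\kappa E^s_{-b,b}+Q^s_b)\Big).
\end{align*}
\end{lemma}

\begin{proof}
According to the types of the two slots, the root $e_i-e_j$ contributes to
(\ref{J}) one of the maps
\begin{gather*}
v_b\otimes v_a\mapsto v_a\otimes v_b,\qquad
v_a^*\otimes v_b^*\mapsto v_b^*\otimes v_a^*\qquad(a\prec b),\\
v_b\otimes v_b^*\mapsto-\sum_{a\prec b}v_a\otimes v_a^*,\qquad
v_a^*\otimes v_a\mapsto-\sum_{b\succ a}v_b^*\otimes v_b .
\end{gather*}
In each case this is $\sum_{a\prec b}E^{(i)}_{ab}E^{(j)}_{ba}$. Changing the
sign of $e_j$, we see that $e_i+e_j$ contributes
$\sum_{a\prec b}E^{(i)}_{ab}E^{(j)}_{-b,-a}$.

If $M$ is odd, $e_i$ contributes $v_b\mapsto v_{-b}$ for $2b\in\Z_{>0}$, or
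$v^*_{-b}\mapsto-v_b^*$ for $2b$ odd and positive. If $M$ is even, $2e_i$
contributes $v^*_{-b}\mapsto v_b^*$ for $b\in\Z_{>0}$. In each case this is
the action of $\sum_{2b\in\Z_{>0}}(\kappa E_{-b,b}+Q_b)$ on the single slot
$i$.

Now sum over $P_n$. For the roots $e_i+e_j$ inside one block, collect the
terms indexed by $(a,b)$ and $(-b,-a)$, and note that
$E^{(i)}_{ab}E^{(i)}_{-b,-a}=0$ when $ab\ne0$.
\end{proof}

The functions $n$ and $m$ can be defined for any monomial, counting
coordinates with multiplicity. They are invariants of the infinitesimal
character (\cite[Chapter 13]{Mu}, \cite{GS}). Hence they are the same for all
monomials of $[F_s]$, respectively $[F_0]$, in any ordering. For $a\neq b$ the
operator $E_{ab}$ raises $n_a$ and lowers $n_b$ by one. For $a\ne\pm b$ the
operator $B_{ab}$ does the same to $m_a$ and $m_b$.

\begin{lemma}\label{order}
Let $a-b\in\Z\setminus\{0\}$. Then $E_{ab}[F_s]$ for $s\ge1$, and
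$B_{ab}[F_0]$, are the numerators of virtual finite dimensional modules which
do not depend on the ordering of the block.
\end{lemma}

\begin{proof}
Add to the block one slot of type $\ep$, forming a new block, and apply
Corollary \ref{virt} to $\fgl(M_s+1|N_s)$ or $\osp(M_0+2|2N_0)$. In the first
case we twist by a multiple of the supertrace to absorb the change of $\rho$.
By Lemma \ref{Jform}, $J$ sends $[F_s]\otimes v_a$ to
$\sum_{b\succ a}E_{ab}[F_s]\otimes v_b$, and $v_a\otimes[F_s]$ to
$\sum_{b\prec a}v_b\otimes E_{ab}[F_s]$. It sends $v_a\otimes[F_0]$ to
$\sum_{b\prec a}v_b\otimes B_{ab}[F_0]$, plus $\kappa v_{-a}\otimes[F_0]$ if
$2a\in\Z_{>0}$. Now take coefficients, and use $B_{ab}=B_{-a,-b}$.
\end{proof}

\begin{proposition}\label{sep}
$U(F)$ is irreducible if and only if the following hold for all $a\prec b$ and
all blocks $s,t\ge1$. For $\fgl(M|N)$ only {\rm(a)} is present.
\begin{enumerate}
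\item[(a)] $E_{ab}[F_s]\otimes E_{ba}[F_t]=0$ for $s<t$.
\item[(b)] $E_{ab}[F_s]\otimes E_{-b,-a}[F_t]=0$ for $s<t$.
\item[(c)] $E_{ab}[F_s]\otimes B_{ba}[F_0]=0$ if $a\ne-b$.
\item[(d)] $E_{ab}E_{-b,-a}[F_s]=0$ if $ab\ne0$.
\item[(e)] $E_{-b,b}[F_s]\otimes(B_{b,-b}+\kappa)[F_0]+Q_b[F_s]\otimes[F_0]=0$
if $2b\in\Z_{>0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Sort the terms of Lemma \ref{Jform} by their effect on the functions $n$ of
the blocks $1,\dots,r$. Terms with different effects cannot cancel.

The terms (a) and (b) change two blocks. They are distinguished from each
other because $(b,a)\ne(-b,-a)$. The terms (c) and (e) change one block by a
function of $\ell^1$-norm $2$, which determines $(a,b)$. The term (d) changes
one block by a function of $\ell^1$-norm $4$, which determines $(a,b)$ up to
$(a,b)\mapsto(-b,-a)$, and the two factors in (d) commute. Now apply Theorem
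\ref{sum}.
\end{proof}

\subsection{The general linear blocks}

We need the following consequence of Brundan's character formula
\cite[Corollary 3.39 and Theorem 4.37]{Br}. Let $p_1\succ\dots\succ p_k$ be
the crosses of $F_s$. In the $\ep$-first ordering, $[F_s]$ is skew-symmetric
in the slots of each type. \emph{A monomial with no repeated $v_x$ or $v_x^*$
occurs in it if and only if it has the same function $n$ and its crosses
$c_1\succ\dots\succ c_k$ satisfy $c_i\preceq p_i$.} Exchanging $\ep$ and
$\de$, we get the same statement for the $\de$-first ordering, with the
inequalities reversed.

We also use two remarks. First, a nonzero skew-symmetric series has
$|n|\le1$. Second, $E_{ab}$ does not kill a nonzero series with given values
$n_a<n_b$, because such a series has negative weight for the $\fsl_2$
generated by $E_{ab}$ and $E_{ba}$, which acts locally finitely.

\begin{lemma}\label{gl}
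Let $s\ge1$ and $a-b\in\Z\setminus\{0\}$.
\begin{enumerate}
\item If $E_{ab}[F_s]\ne0$, then $(a,b)\in\cE_s$.
\item $E_{ab}[F_s]\ne0$ if $(a,b)$ is strict. The same holds if $F_s$ is
atypical, $n_a=n_b=0$, and exactly one of $a,b$ is $\preceq p$, or exactly one
is $\succeq q$.
\item If $F_s$ has at most one cross, $E_{ab}[F_s]\ne0$ for every
$(a,b)\in\cE_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a,b)\notin\cE_s$. If $n_a=1$ or $n_b=-1$, then $E_{ab}[F_s]=0$ by the
first remark. Otherwise $n_a=n_b=0$, and in one of the two orderings neither
$a$ nor $b$ occurs in $[F_s]$. We conclude by Lemma \ref{order}.

(2) The strict case is the second remark. Let $a\preceq p\prec b$ and
$n_a=n_b=0$. In the $\ep$-first ordering some monomial has a cross at $a$, and
none involves $b$. The operators $E_{ab}$ and $E_{ba}$ then replace $v_a^*$ by
$-v_b^*$ and $v_a$ by $v_b$ respectively, without cancellation. For $q$ use
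the other ordering.

(3) Suppose there is one cross, and pass from the $\ep$-first to the
$\de$-first ordering by odd reflections. Each root $\ep_i-\de_j$ is used once.
It is added to $\nu$ if it is orthogonal to the current $\nu$, and otherwise
$\nu$ is unchanged. The first case happens at least once, so the sum of the
$\ep$-coordinates increases. Hence $p\prec q$, and (2) applies to every
neutral move.
\end{proof}

\subsection{The orthosymplectic block}

We use the $\de$-first ordering unless we say otherwise. If $M$ is even and
$M_0>0$, let $\sigma$ change the sign of the last $\ep$-coordinate. Otherwise
let $\sigma=1$. In both cases $\sigma$ comes from an automorphism preserving
the positive roots of the block. Put $G=[F_0]+\sigma[F_0]$.

Since $\sigma\nu_0$ is not strictly lower than $\nu_0$, the monomial
$e^{\nu_0}$ occurs in $G$. For $M$ even and $M_0>0$, $\sigma[F_0]$ is
proportional to $[F_0]$ only if $\sigma\nu_0=\nu_0$. This means that $0$ is an
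$\ep$-coordinate of $\nu_0$, and then $\sigma[F_0]=[F_0]$.

Let $y_1<y_2<\cdots$ be the $\de$-coordinates of $\nu_0$. Subtracting a
positive root never decreases the sum of the first $j$ $\de$-coordinates, and
$[F_0]$ is skew-symmetric in the $\de$-slots. Therefore
\begin{equation}\label{dom}
\text{any $j$ $\de$-coordinates of a monomial of $[F_0]$ have sum }
\ge y_1+\dots+y_j .
\end{equation}

\begin{lemma}\label{sym}
\begin{enumerate}
\item We have $|m_a|\le1$ and $m_0\ge0$. If $M$ is odd, $m_0=0$.
\item Let $a\ne0$ and $m_a\ne0$. Then $B_{a,-a}[F_0]=\sigma[F_0]$ if $m_a=1$
and $M$ is even. In the other cases $B_{a,-a}[F_0]=(-1)^\kappa[F_0]$.
\item If $c>0$ and $m_c=-1$, then $-c$ is a $\de$-coordinate of $\nu_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the $\de$-first ordering the Weyl group of $\fso(M_0)$ permutes the positive
isotropic roots, so the series $[F_0]$ is skew under it. Thus the
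$\ep$-coordinates of each monomial have distinct squares, and are nonzero if
$M$ is odd. So $m_a\le1$. If $m_a=1$ and $a\neq0$, each monomial has exactly
one coordinate $\pm a$, of type $\ep$, and $B_{a,-a}$ changes its sign. This
gives $-[F_0]$ for $M$ odd and $\sigma[F_0]$ for $M$ even.

In the $\ep$-first ordering, for the same reason, $[F_0]$ is skew under
permutations of the $\de$-slots, and is multiplied by $-(-1)^\kappa$ when one
$\de$-coordinate changes sign. Thus the $\de$-coordinates of each monomial
have distinct squares and are nonzero. So $m_a\ge-1$ and $m_0\ge0$. If
$m_a=-1$, then $B_{a,-a}$ is minus a change of sign, and acts by
$(-1)^\kappa$. With Lemma \ref{order} this proves (1) and (2).

If (3) fails, the only coordinate $\pm c$ of $\nu_0$ is a $\de$-coordinate
$c$, say in slot $i$. By (2), $e^{\nu_0+2c\de_i}$ occurs in $[F_0]$, which is
impossible.
\end{proof}

If $a\ne\pm b$ and $ab\ne0$, then $B_{ab}$ and $B_{ba}$ generate an $\fsl_2$
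for which $[F_0]$ has weight $m_a-m_b$. In particular,
\begin{equation}\label{sl2}
\text{if moreover }m_a=m_b,\text{ then }B_{ab}[F_0]=0\iff B_{ba}[F_0]=0 .
\end{equation}

\begin{lemma}\label{osp}
Let $a-b\in\Z$ and $a\ne\pm b$.
\begin{enumerate}
\item If $B_{ab}[F_0]\ne0$, then $(a,b)\in\cE_0$.
\item If $(a,b)\in\cE_0$ is strict, then $B_{ab}[F_0]\ne0$, except possibly
when $b=0$, $m_a=0$ and $\pm a$ is a coordinate of $\nu_0$. In the exceptional
case $F_0$ is atypical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $B_{ab}[F_0]\ne0$. By Lemma \ref{order}, a maximal monomial
$e^{\mu'}$ of this series is the top monomial of the numerator of a finite
dimensional irreducible module. So Lemma \ref{sym} applies to $\mu'$. Its
part (1) excludes $m_a=1$, $m_b=-1$, and the discarded pairs containing $0$.

If $(a,b)$ is not strict, we are left with $m_a=m_b=0$. One of $\pm a,\pm b$
occurs in $[F_0]$, so $F_0$ is atypical and $a,b\in C$. As
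$B_{ab}=B_{-a,-b}$, it remains to exclude the case $a,b<-p_0$.

Let $y_1,\dots,y_j$ be the $\de$-coordinates of $\nu_0$ smaller than $-p_0$.
They are negative, and $m$ takes the value $-1$ on them. By Lemma
\ref{sym}(3), $y_1,\dots,y_j$ and $b$ are $\de$-coordinates of $\mu'$. Now
$B_{ab}$ changes a $\de$-coordinate only from $a$ to $b$ or from $-a$ to $-b$.
So some monomial of $[F_0]$ has among its $\de$-coordinates $y_1,\dots,y_j$
and one of $a,b$. Since $y_{j+1}\ge-p_0$, this contradicts (\ref{dom}).

(2) For $ab\ne0$ use the $\fsl_2$ above. Otherwise $M$ is even. Let $c$ be the
nonzero entry of the pair, and suppose $B_{ab}[F_0]=0$. By (1) also
$B_{ba}[F_0]=0$. Since $[B_{c0},B_{0c}]=B_{cc}+B_{c,-c}-2E_{00}$, we get
$$
B_{c,-c}[F_0]=(2m_0-m_c)[F_0].
$$
The possible values of $(m_0,m_c)$ are $(0,1)$, $(1,-1)$ and $(1,0)$. By Lemma
\ref{sym}(2), the first gives $G=0$ and the second gives $[F_0]=3[F_0]$. The
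third forces $\pm c$ to be a coordinate of $\nu_0$.
\end{proof}

\begin{lemma}\label{occur}
Let $F_0$ be atypical.
\begin{enumerate}
\item If $b\in C$ and $B_{b,-c}[F_0]=0$ for large $c\in C$, then $v_b^*$ does
not occur in $[F_0]$.
\item If $G$ is a finite sum, then $p_0>0$, both $v^*_{p_0}$ and $v^*_{-p_0}$
occur in $[F_0]$, and one of $v_{\pm p_0}$ occurs in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{dom}), $v^*_{-c}$ does not occur in $[F_0]$. So the monomials of
$B_{b,-c}[F_0]$ containing $v^*_{-c}$ arise only from $v_b^*\mapsto-v^*_{-c}$,
without cancellation.

(2) The Laurent polynomial $G$ is the numerator of a finite dimensional
module, so it transforms by $\sgn$ under the whole Weyl group of the block.
Hence the $y_i$ are nonzero and have distinct squares. They are negative,
since otherwise a change of sign would produce a monomial of $G$ higher than
$e^{\nu_0}$. By atypicality some $y_i$ is, up to sign, an $\ep$-coordinate,
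and then $m_{y_i}=0$. Thus $p_0>0$, and $e^{\nu_0}$ contains $v^*_{-p_0}$ and
one of $v_{\pm p_0}$. A change of sign shows that $v^*_{p_0}$ occurs in $G$,
hence in $[F_0]$.
\end{proof}

The next lemma is the main step for atypical $F_0$. Its proof repeatedly uses
the following remark: when $m_a=0$, a monomial of $[F_0]$ contains one of
$v_{\pm a}$ if and only if it contains one of $v^*_{\pm a}$.

\begin{lemma}\label{key}
Let $F_0$ be atypical, and assume {\rm(c)} and {\rm(e)} for a block $s\ge1$.
\begin{enumerate}
\item $F_s$ is not an atypical module with coordinates in $C$.
\item Let $F_s$ be typical, and let $b\in C$ with $m_b=0$. If $b\in X$, or if
$b\ne0$ and $-b\in Y$, then $b<-p_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the numbers in this proof lie in $C$, and $c$ is large.

(1) Suppose the contrary. For large $b\ne c$ we have $E_{-c,b}[F_s]\ne0$ by
Lemma \ref{gl}(2), so $B_{b,-c}[F_0]=0$. By Lemma \ref{occur}(1) and
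(\ref{dom}), the $\de$-coordinates in $[F_0]$ are bounded. Hence $[F_0]$ and
$G$ are finite.

By Lemma \ref{occur}, $p_0>0$ and $B_{\pm p_0,-c}[F_0]\ne0$. By (\ref{sl2}),
also $B_{c,p_0}[F_0]\ne0$. So (c) gives
$E_{-c,p_0}[F_s]=E_{p_0,c}[F_s]=0$. Taking the commutator we get
$E_{-c,c}[F_s]=0$, which contradicts Lemma \ref{gl}(2).

(2) \textbf{Case $b\ne0$.} Let $Z=X$ or $Z=-Y$, with $b\in Z$. Call $a$
\emph{good} if $B_{a,-c}[F_0]=0$ for all large $c$. We claim that every
$a\le b$ with $a\ne0$ and $m_a=0$ is good.

Let $a<b$ be such a number, with $a\notin Z$ and $a\ne-b$. If $Z=X$ then
$(a,b)$ is a strict move of $F_s$, and if $Z=-Y$ then $(-b,-a)$ is one. In
both cases (c) and (\ref{sl2}) give
$$
B_{ab}[F_0]=B_{ba}[F_0]=0 .
$$
Taking $a=-c$ we see that $b$ is good. The same argument shows that every
nonzero element of $Z$ on which $m$ vanishes is good. The numbers $a$ above
are good because $[B_{ab},B_{b,-c}]=B_{a,-c}$.

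There remains $a=-b$, when $b>0$ and $-b\notin Z$. Then $(-b,b)$ is a strict
move of $F_s$, so by (e) the series $[F_0]$ is an eigenvector of $B_{b,-b}$.
As $[B_{b,-b},B_{b,-c}]=B_{-b,-c}$, the number $-b$ is good. This proves the
claim.

If $p_0>0$, then $v^*_{-p_0}$ occurs in $e^{\nu_0}$. So $-p_0$ is not good, by
Lemma \ref{occur}(1), and $b<-p_0$. If $p_0\le0$, it is enough to exclude
$b>0$. In that case $b$ and $-b$ are both good, so neither is a coordinate of
a monomial of $[F_0]$. Then $B_{b,-c}$ acts on $[F_0]$ by
$v_{\mp c}\mapsto v_{\pm b}$, without cancellation. As it gives $0$,
$v_{\pm c}$ does not occur. So $[F_0]$ is finite, and Lemma \ref{occur}(2)
gives $p_0>0$, a contradiction.

\textbf{Case $b=0\in X$.} Here $M$ is even and $m_0=0$, and we must reach a
contradiction. By (c), $B_{0a}[F_0]=0$ for all $a<0$ with $a\notin X$. By
Lemma \ref{occur}(1), $0$ is not a coordinate of any monomial of $[F_0]$. So
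$B_{0a}$ acts by $v_{\pm a}\mapsto v_0$.

Changing the sign of any one $\ep$-slot takes $[F_0]$ to $\sigma[F_0]$. Hence
the coefficient in $B_{0a}[F_0]$ of a monomial containing $v_0$ is the
coefficient in $G$ of the same monomial with $v_a$ in place of $v_0$. Thus
$v_{\pm a}$ does not occur in $G$. Taking $a=-c$, we see that $G$ is finite.
By Lemma \ref{occur}(2), $p_0>0$ and $-p_0\in X$. This contradicts the first
case.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{main}]
We compare (I1)--(I5) with the conditions of Proposition \ref{sep}.

\medskip\noindent
\textbf{Step 1: {\rm(a)}$\iff${\rm(I1)} and {\rm(b)}$\iff${\rm(I2)}.}
The implications from right to left follow from Lemma \ref{gl}(1). Conversely,
let $a\prec b$ violate (I1) or (I2). If both moves are strict, Lemma
\ref{gl}(2) shows that (a) or (b) fails.

Otherwise consider two replacements: of $b$ by a large number, or of $a$ by
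the negative of a large number. After either one, a neutral move gives a
nonzero operator, by Lemma \ref{gl}(2). A strict move has an entry at which
$n\ne0$, and it stays strict when the other entry is replaced. So a suitable
replacement makes both factors in (a), or in (b), nonzero.

\medskip\noindent
\textbf{Step 2: {\rm(d)}$\iff${\rm(I4)}.}
Suppose (I4) fails at $(a,b)$. If $F_s$ has at least two crosses, then
$2p\in\Z$, and we may replace $-a$ and $b$ by distinct large numbers. By
Brundan's theorem some monomial of $[F_s]$ has crosses at $a$ and $-b$, and
none involves $b$ or $-a$. So $E_{ab}E_{-b,-a}[F_s]\ne0$. If $F_s$ has at most
one cross, one of the two moves is strict. Applying the other one first, we
again get a nonzero result, by Lemma \ref{gl}(3).

Conversely assume (I4), and suppose $E_{ab}E_{-b,-a}[F_s]\ne0$ with $ab\ne0$.
If $a\ne-b$, the factors commute, so both pairs are moves. Then both are
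neutral and there is one cross, so the result has $\sum_x|n_x|=M_s+N_s+2$.
This exceeds the number of slots, which is absurd. If $a=-b$, then $n_b=1$ and
$n_{-b}=-1$, and (I4) fails at $(-c,b)$ for large $c$.

\medskip
From now on we assume (I4). Thus if $F_s$ has at least two crosses, its
coordinates and its moves lie outside $\frac12\Z$.

\medskip\noindent
\textbf{Step 3: {\rm(I3)} implies {\rm(c)}, and {\rm(c)} with {\rm(e)} implies
{\rm(I3)}.}
The first statement follows from Lemmas \ref{gl}(1) and \ref{osp}(1). For the
second, let $a\prec b$ violate (I3). If $F_s$ has at least two crosses, then
$a,b\notin\frac12\Z$, so $(b,a)$ is strict. The replacement of Step 1 and
Lemma \ref{osp}(2) then contradict (c).

Otherwise $E_{ab}[F_s]\ne0$, so $B_{ba}[F_0]=0$. By Lemma \ref{osp}(2), $F_0$
is atypical, $a,b\in C$, and either $(b,a)$ is neutral, or $a=0$, $m_0=1$ and
$m_b=0$. In both cases $m_b=0$ and $b\ge-p_0$. By Lemma \ref{key}, $F_s$ is
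typical and $b\notin X$. Hence $a\in Y$.

If $(b,a)$ is neutral, then $a\ne0$, $m_a=0$ and $-a\ge-p_0$, which
contradicts Lemma \ref{key}(2). In the other case $0\in Y$ and $m_0=1$. For
large $c$ we then have $E_{0c}[F_s]\ne0$ and, by Lemma \ref{osp}(2),
$B_{c0}[F_0]\ne0$. This contradicts (c).

\medskip\noindent
\textbf{Step 4: under {\rm(I3)}, {\rm(e)}$\iff${\rm(I5)}.}
For pairs in $\frac12\Z$, Lemma \ref{gl} shows that $E_{xy}[F_s]\ne0$ if and
only if $(x,y)\in\cE_s$. For $b\in\Z_{>0}$ put $Q_b'=E_{-b,0}E_{0b}$, so that
$E_{-b,b}=Q'_b-Q_b$. We claim that
\begin{equation}\label{QQ}
\begin{aligned}
Q_b[F_s]\ne0&\iff(-b,b),\ (-b,0)\in\cE_s,\\
Q'_b[F_s]\ne0&\iff(-b,b),\ (0,b)\in\cE_s.
\end{aligned}
\end{equation}
We check the first line; the second is symmetric.
\begin{itemize}
\item If $n_0=-1$, both sides are false.
\item If $n_0=1$, then $Q_b[F_s]=-E_{-b,b}[F_s]$, and $(-b,b)\in\cE_s$ implies
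$n_{-b}<n_0$.
\item If $n_0=0$, then $Q_b[F_s]\ne0$ if and only if $(-b,0)\in\cE_s$ and
$n_b\ge0$. Given $(-b,0)\in\cE_s$, Definition \ref{defgl} shows that $n_b\ge0$
is equivalent to $(-b,b)\in\cE_s$.
\end{itemize}

Thus (e) holds at $b$ if $(-b,b)\notin\cE_s$. Let $(-b,b)\in\cE_s$. Then (e)
says that for some scalar $\tau$
$$
(B_{b,-b}+\kappa)[F_0]=\tau[F_0],\qquad \tau E_{-b,b}[F_s]+Q_b[F_s]=0 .
$$
Suppose $m_b=0$. It is impossible that $F_0$ is atypical and $b\in C$. Indeed,
for large $c$ both $(b,-c)$ and $(c,-b)$ would lie in $\cE_0$, while one of
$(-c,b)$, $(-b,c)$ lies in $\cE_s$, against (I3). So $\pm b$ does not occur in
$[F_0]$, and $\tau=\kappa$. If $m_b\ne0$, we use Lemma \ref{sym}(2).

Altogether, the first equation has a solution $\tau$ unless $M$ is even,
$m_b=1$ and $0$ is not an $\ep$-coordinate of $\nu_0$. When it exists, $\tau$
is the element of $\{0,1\}$ congruent to $M+m_b$ modulo $2$. For $\tau=0$ the
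second equation reads $Q_b[F_s]=0$. For $\tau=1$ it holds if and only if
$b\in\Z$ and $Q'_b[F_s]=0$. By (\ref{QQ}), this is (I5).
\end{proof}

\section{The exceptional superalgebras}

Let $\fg$ be $D(2,1;\zeta)$, $F(4)$ or $G(3)$, and $\fk\ne\fg$. By Corollary
\ref{typ} we may assume that $F$ is atypical. Exactly one component
$\mathfrak s$ of $\fk$ has isotropic roots. It is of type $\fsl(j|1)$ with
$j\le3$, $\osp(2|4)$, $\osp(3|2)$ or $D(2,1;\zeta')$. Take $P_k$ distinguished
on $\mathfrak s$, and choose an isotropic $\al\in P_k$ with $(\nu,\al)=0$.

We call $F$ \emph{special} if its $\mathfrak s$-factor is the defining module
of $\osp(3|2)$ or the adjoint module of $D(2,1;\zeta')$. For a weight $\xi$
with $(\xi,\al)=0$, put
$$
\ell(\xi,\al)=\frac{e^\xi}{e^{\al/2}-e^{-\al/2}} .
$$
The characters of the atypical $\mathfrak s$-modules are known: see \cite{BL}
for $\fsl(j|1)$, \cite{VdJ} for $\osp(2|4)$, and \cite{Ge,SZ1,SZ2} for the
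other two types. In our notation they say that, up to a nonzero constant,
\begin{equation}\label{char}
[F]=\begin{cases}
\cA\,\ell(\nu+\al/2,\al)&\text{if $F$ is not special},\\
\cA\,\ell(\nu+\al/2,\al)-\frac12\cA\,\ell(\nu-\al/2,\al)&\text{if $F$ is special}.
\end{cases}
\end{equation}

For $\be\in\overline P_n$ put $h_\be(\xi)=0$ if $\xi-\al/2$ is not
$\be$-integral. If it is $\be$-integral, put
$$
h_\be(\xi)=\begin{cases}
1&\text{if }\langle\xi,\be^\vee\rangle>0,\\
1/2&\text{if }\langle\xi,\be^\vee\rangle=0\text{ and }(\al,\be)\ne0,\\
0&\text{otherwise}.
\end{cases}
$$
Finally define the rational function
$$
\Theta(\xi)=\sum_{\be\in\overline P_n}(-1)^{|\be|}h_\be(\xi)\,
\cA\,\ell(s_\be\xi,s_\be\al).
$$

\begin{theorem}\label{exc}
If $F$ is not special, $U(F)$ is irreducible if and only if
$\Theta(\nu+\al/2)=0$. If $F$ is special, it is irreducible if and only if
$2\Theta(\nu+\al/2)=\Theta(\nu-\al/2)$.
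\end{theorem}

\begin{proof}
By Theorem \ref{sum} and (\ref{char}), it is enough to prove
\begin{equation}\label{ray}
J\ell(\xi,\al)=\sum_{\be\in\overline P_n}(-1)^{|\be|}h_\be(\xi)\,
\ell(s_\be\xi,s_\be\al)
\end{equation}
for every compact isotropic $\al$ and every $\xi$ orthogonal to $\al$. Both
sides change sign with $\al$, so we may take $\al$ positive. Then
$\ell(\xi,\al)=\sum_{j\ge0}e^{\mu_j}$, where $\mu_j=\xi-\al/2-j\al$.

We group the roots of $P_n$ by the plane they span with $\al$. In such a plane
only $\pm\al$ are compact. Inspection of the three root systems, in which all
isotropic roots are conjugate, shows that there are three kinds of planes.

\medskip\noindent
\textbf{Case $\fgl(1|1)\oplus\fsl_2$.} The plane contains one root
$\be\in P_n$, which is even and orthogonal to $\al$. Its contributions to the
two sides of (\ref{ray}) agree by definition.

\medskip\noindent
\textbf{Case $\fsl(2|1)$.} The plane contains two roots of $P_n$, an even root
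$\be$ and an isotropic root $\ga$, and $\langle\al,\be^\vee\rangle=\pm1$. Put
$k=\langle\mu_0,\be^\vee\rangle$. If $k\notin\Z$, neither root contributes.
Let $k\in\Z$.

If the sign is $+$, then $\ga=-s_\be\al$. For $k<0$ there is no contribution.
For $k\ge0$ the roots $\be$ and $\ga$ contribute
$$
\sum_{0\le j<k}e^{s_\be\mu_j}-\sum_{j<k}e^{s_\be\mu_j}
=-\sum_{j<0}e^{s_\be\mu_j},
$$
which is the expansion of $\ell(s_\be\xi,s_\be\al)$.

If the sign is $-$, then $\ga=s_\be\al$. For $k>0$ only $\be$ contributes, and
it gives $\ell(s_\be\xi,s_\be\al)$. For $k\le0$ the two contributions are
$\pm\sum_{j>-k}e^{s_\be\mu_j}$, and they cancel. As
$\langle\xi,\be^\vee\rangle=k\pm\frac12$, both cases agree with (\ref{ray}).

\medskip\noindent
\textbf{Case $\osp(3|2)$.} The roots of $P_n$ in the plane are
$\ep,\de,2\de,\ep+\de$, and $\al=\pm(\ep-\de)$. We apply Lemma \ref{Jform} to
$\fgl(1|1)\subset\osp(3|2)$. The two expansions of $\ell(\xi,\ep-\de)$ differ
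by a full line $\sum_cv_c\otimes v_c^*$, which all the $E_{ab}$ kill. So we
may assume $\al=\ep-\de$. Then
$$
\ell(\xi,\al)=\sum_{c\preceq p}v_c\otimes v_c^*,\qquad
\langle\xi,\ep^\vee\rangle=2p+1=-\langle\xi,\de^\vee\rangle .
$$
For $a\prec b$, the operator $E_{ab}$ sends this series to $-v_a\otimes v_b^*$
if $a\preceq p\prec b$, and to $0$ otherwise. So the terms $E_{ab}E_{-b,-a}$
with $ab\ne0$ vanish, and there is no contribution unless $2p\in\Z$.

If $p\in\Z$, we get $\sum_{b>0}E_{-b,0}E_{0b}\,\ell(\xi,\al)$. This is $0$ for
$p<0$. For $p\ge0$ it is
$-\sum_{b>p}v_{-b}\otimes v_b^*=\ell(s_\ep\xi,s_\ep\al)$.

If $p\in\frac12+\Z$, we get $-\sum v_{-b}\otimes v_b^*$, summed over the
half-integers $b>|p+\frac12|$. This equals $\ell(s_\ep\xi,s_\ep\al)$ for
$2p+1\ge0$, and $-\ell(s_\de\xi,s_\de\al)$ for $2p+1\le0$. Again this agrees
with (\ref{ray}).
\end{proof}

\section{Examples}

\subsection{Two atypical blocks}

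If $F_s$ and $F_t$, with $1\le s<t$, are atypical and their coordinates are
congruent modulo $\Z$, then (I1) fails for $-a$ and $b$ large. So $U(F)$ is
reducible, however negative the highest weight is along the center of $\fk$.
For instance, let $\fg=\fgl(2|2)$, $\fk=\fgl(1|1)\oplus\fgl(1|1)$ and
$\dim F=1$. Then $U(F)$ is reducible exactly when the two crosses differ by an
integer, of either sign.

\subsection{The Siegel superspace}

Let $\fg=\osp(M|2N)$ and $\fk=\fgl(N)\oplus\fso(M)$, the pair attached to the
Siegel superspace in \cite{CFV}. Write
$$
\lambda+\rho=\sum_ik_i\de_i+\sum_jl_j\ep_j,\qquad K=\{k_1,\dots,k_N\}.
$$
Here $r=1$, $X=\emptyset$ and $Y=-K$. Conditions (I3)--(I5) show that $U(F)$
is irreducible if and only if the following hold.
\begin{enumerate}
\item $k_i\ne\pm l_j$ for all $i,j$.
\item There are no distinct $b,c\in K$ with $b+c\in\Z_{>0}$ and
$-b,-c\notin K$.
\item For each $b\in K$ with $2b\in\Z_{>0}$ and $-b\notin K$, the statement
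``$b\in\Z$ and $0\notin K$'' is true if $M$ is odd and false if $M$ is even.
\end{enumerate}
The condition of \cite{CFV} requires all $k_i\le0$. By contrast, any $K$ with
$K=-K$ which satisfies (1) gives an irreducible module.

\end{document}
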